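\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\div}{\mathop{\rm div}\nolimits}
\newcommand{\LE}{\mathrm{LE}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\WW}{\mathbb W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}

\title[The tree theorem in dimensions two and three]{The scaling limit of the
Markov chain tree theorem in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Markov chain tree theorem survives the diffusive scaling
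limit in dimensions two and three. Consider a reflected diffusion, reversible
or not, on a bounded Lipschitz domain. Take a scaling limit of the uniform
spanning tree, orient it toward a point $x$, and weight it by $\sigma^{-2}(x)$
times the exponential of the integral of $b/\sigma^2$ along $n$ random
branches. As $n\to\infty$, the normalized total weight at $x$ converges in
$L^1$ to the invariant density. This establishes a formula proposed by
Aleandri, Colangeli and Gabrielli. We also prove a Girsanov theorem for the
whole tree: the weighted measures converge, in total variation on any finite
number of branches, to the scaling limit of the spanning tree with drift.
Anisotropic diffusions and absorbing boundaries are covered as well.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Markov chain tree theorem} \cite{AT,FW,PT} describes the equilibrium
of a finite irreducible chain geometrically. Choose a spanning arborescence of
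the transition graph with probability proportional to the product of the rates
of its edges. Then its root is distributed according to the invariant measure.

\smallskip
Aleandri, Colangeli and Gabrielli \cite{ACG} asked what remains of this picture
when a random walk converges to a diffusion with drift $b$ and diffusion
coefficient $\sigma$. They answered the question on metric graphs, where an
arborescence is specified by finitely many cuts. For a domain
$\Omega\subset\mathbb R^d$ with $d\ge2$ they proposed the formula
\begin{equation}\label{formal}
\mu(x)=\frac1{Z\sigma^2(x)}\int\cD_x(d\tau)\,e^{\int_\tau s},
\qquad s=\frac b{\sigma^2},
\end{equation}
in which $\tau$ ranges over continuous arborescences of $\Omega$ directed
toward $x$. They left open the definition of the measure and of the exponent.

\smallskip
The lattice suggests what $\cD$ should be: the scaling limit of the uniform
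spanning tree. This object was constructed in the plane in \cite{S,LSW} and in
three dimensions in \cite{K,ACHS}; see also \cite{CLS}. However, one cannot
simply pass to the limit in the discrete formula. For constant $s$ and wired
boundary, the discrete exponent is the scalar product of $s$ with the total
displacement of the walks in Wilson's algorithm. Its variance is $|s|^2$ times
the trace of the Green function, and this diverges as soon as $d\ge2$. The
divergence comes from the small branches. Summing them out produces a ratio of
determinants that depends on the large branches and is absent from
\eqref{formal}.

Spanning trees with a weak drift have also been studied as near-critical
models. The closest work is by Berestycki and Haunschmid-Sibitz \cite{BH}. They
obtain the scaling limit in planar domains with absorbing boundary, for drifts
$\nabla\varphi$ with $\Delta\varphi+|\nabla\varphi|^2\ge0$, by a reduction to
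massive $\mathrm{SLE}_2$ \cite{MS,CW}. A related approach is in \cite{R}. These
reductions use the gradient structure, whereas \eqref{formal} is of interest
precisely when the diffusion is not reversible.

\smallskip
We show that for $d=2,3$ formula \eqref{formal} holds with the uniform spanning
tree and with no correction to the exponent. Let $\tau^n$ be the union of the
branches that join $n+1$ independent uniform points to the root. These curves
have finite $q$-variation for some $q<2$, so $\int_{\tau^n}s$ is a sum of Young
integrals. Theorem \ref{th:root} states that
\begin{equation}\label{informal}
\mu(x)=\lim_{n\to\infty}\frac1{Z_n\sigma^2(x)}
\int\cD_x(d\tau)\,e^{\int_{\tau^n}s}\qquad\text{in }L^1(\Omega),
\end{equation}
with a polynomial rate. Theorem \ref{th:tree} extends this from the root to the
whole tree. Whenever the uniform spanning tree converges to $\cD$, the weighted
arborescences of the Markov chain tree theorem converge too, for every
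Lipschitz field $s$. Their limit is obtained from $\cD$ by the weights in
\eqref{informal}, with convergence in total variation on any finite number of
branches. Both theorems allow a general diffusion matrix, in which case the
uniform tree is replaced by a tree with conductances.

\smallskip
The proof does not estimate the ratio of determinants. Instead we follow the
last exit tree of the walk, and look only at the subtree spanned by the sample
points. This subtree changes by exchanging one arc for another. An argument with
unicycles, modelled on those of \cite{FW,ACG}, shows that the truncated weights
are \emph{exactly} stationary for a walk whose excursions away from the subtree
are weighted by $e^{\int s}$ along their loop erasures. When the excursions are
small, this self-interacting walk is close in relative entropy to the walk with
drift. To show that they are small we need bounds on the uniform tree that are
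strong enough to withstand the exponential weight. We get them by dominating the
tree by a version of Wilson's algorithm in which long loops are forbidden.

\smallskip
Our results hold for every subsequential limit $\cD$. We do not address the
uniqueness of $\cD$, for which we refer to the works above. The restriction
$d\le3$ reflects the behaviour of the tree itself: on a torus of side $N$ and
dimension $d\ge4$ a typical branch has many more than $N^2$ steps
\cite{PR,Sw}. We make no claim in those dimensions.

\smallskip
Section \ref{sec:discrete} contains the discrete theorem and the exchange
identity.

Section \ref{sec:walks} introduces the diffusions and the walks that approximate
them.

Section \ref{sec:erasure} deals with the regularity of loop-erased paths.

Section \ref{sec:arb} proves the domination and constructs the continuous
arborescences.

Section \ref{sec:stat} shows that the truncated weights are almost stationary.

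Section \ref{sec:main} states and proves the main theorems.

\section{Markov chain tree theorem and exchange of arcs}\label{sec:discrete}

Let $\omega$ be an irreducible continuous time chain on a finite set $V$, with
rates $r(e)$ on directed edges. Parallel edges are allowed. We write $r(x)$ for
the total rate out of $x$, $-\mathsf L$ for the generator, $P_x$ for the law of
the chain and $T_K$ for the hitting time of $K\subset V$. An \emph{arborescence}
is a spanning tree directed toward one vertex, its root. A subgraph $\eta$ has
weight $R(\eta)=\prod_{e\in\eta}r(e)$, and we use the same letter for its set of
vertices. We denote by $D_z(K)$ the determinant of $z+\mathsf L$ restricted to
$V\setminus K$, and put $D=D_0$. We use three classical facts.

\smallskip
\noindent(F1) \cite{PT}. The total weight of the spanning forests directed
toward $K\ne\emptyset$ is $D(K)$. The total weight of all the arborescences is
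the product $D'$ of the nonzero eigenvalues of $\mathsf L$.

\noindent(F2) \cite{AT,A,B}. Let $(\omega_u)_{u\in\mathbb R}$ be stationary. For
each vertex other than $\omega_u$, keep the edge by which it was last left
before time $u$. This gives an arborescence rooted at $\omega_u$ with law
$R/D'$. The Markov chain tree theorem follows by looking at the root.

\noindent(F3) \cite{W}. Consider a forest directed toward $K$ with law
$R/D(K)$. Its branch $\eta$ from $x$ is distributed as the chronological loop
erasure $\LE(\omega[0,T_K])$ under $P_x$. Given $\eta$, the rest is such a
forest directed toward $K\cup\eta$.

\smallskip
We also recall the law of the loop erasure \cite{L,M}. Let $\eta$ be a
self-avoiding path from $x$ that meets $K\neq\emptyset$ at most at its last
vertex. Let $y_1,\dots,y_k$ be its vertices outside $K$, and set
$K_j=K\cup\{y_1,\dots,y_{j-1}\}$ and
$f_j(u)=P_{y_j}(\omega_u=y_j,\,u<T_{K_j})$. A trajectory with loop erasure
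$\eta$ consists of the edges of $\eta$ and of a loop at each $y_j$ avoiding
$K_j$. Integrating over the durations of the loops and using Cramer's rule gives
\begin{equation}\label{lerw}
R(\eta)\prod_{j=1}^k\int_0^\infty f_j(u)\,du
=R(\eta)\frac{D(K\cup\eta)}{D(K)}.
\end{equation}
If $\eta$ ends in $K$, this is $P_x(\LE(\omega[0,T_K])=\eta)$. Otherwise it is
the expected amount of time $u<T_K$ during which $\LE(\omega[0,u])=\eta$.

\smallskip
Fix now a nonempty set $A\subset V$ of marked vertices.

\begin{definition}
The \emph{skeleton} of an arborescence is the union of its paths from $A$ to the
root. Its \emph{core} is the union of the same paths, stopped at the first
vertex common to all of them.
\end{definition}

Thus a core is a directed tree containing $A$, in which every vertex without
entering edges is marked, and the root is marked or has at least two entering
edges. In the process of (F2), a jump is called a \emph{renewal} if the skeleton
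and the core coincide after it.

Suppose that a renewal produces the core $t$, with root $x$. The following
\emph{excursion} is the trajectory from $x$ up to the time $T$ of its first jump
into $t$. At a time $v<T$ of the excursion the core is still $t$, and the
skeleton is $t\cup\LE(\omega[0,v])$. Let $\gamma$ be $\LE(\omega[0,T))$ followed
by the last jump. The proof below shows that $T$ is a renewal, and that the new
core $t[\gamma]$ depends only on $t$ and $\gamma$.

\begin{lemma}\label{lem:exchange}
Let $F$ be a real function on the directed edges, extended additively to
subgraphs. Under the measure
\[
R(t)D(t)e^{F(t)}\,r(x)\,e^{F(\gamma)}P_x(d\omega)
\]
on pairs formed by a core and an excursion from its root, $t$ and $t[\gamma]$
have the same distribution.
\end{lemma}

\begin{proof}
If $\gamma$ ends at $x$, then $t[\gamma]=t$. Suppose it ends at $y\ne x$. In
$U=t\cup\gamma$ every vertex has one exiting edge and there is a single cycle.
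Call a vertex of the cycle a junction if it is marked or has an entering edge
outside the cycle. The junctions cut the cycle into consecutive arcs
$\alpha_1,\dots,\alpha_k$. Both $x$ and $y$ are junctions, while the interior
vertices of $\gamma$ are not. Hence $k\ge2$ and $\gamma$ is one of the arcs.

Conversely, removing the edges and the interior vertices of any arc $\alpha_i$
leaves a core $t_i$, rooted at the start of $\alpha_i$. An excursion from $t_i$
with loop erasure $\alpha_i$ adds $\alpha_i$ to the arborescence and deletes the
first edge of $\alpha_{i+1}$. The rest of $\alpha_{i+1}$ is then no longer
reached from $A$. Therefore the new skeleton is the core
$t_i[\alpha_i]=t_{i+1}$, with indices modulo $k$.

By \eqref{lerw}, applied after the first jump, the pair $(t_i,\alpha_i)$ has
mass $R(U)D(U)e^{F(U)}$. This does not depend on $i$, so each $U$ contributes
equally to the two distributions.
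\end{proof}

\section{Diffusions and random walks}\label{sec:walks}

From now on $d\in\{2,3\}$ and $\Omega\subset\mathbb R^d$ is a bounded connected
Lipschitz domain. Let $Q$ be a symmetric, uniformly elliptic matrix field and
$s$ a vector field, both bounded and Lipschitz on $\mathbb R^d$. Let $\sigma$ be
continuous and positive. We consider the diffusion with generator
\begin{equation}\label{gen}
\mathcal Af=\sigma^2\Big[\tfrac12\div(Q\nabla f)+(Qs,\nabla f)\Big]
\end{equation}
and conormal reflection at $\partial\Omega$. For $Q$ equal to the identity this
is $dX=b\,dt+\sigma\,dW$ with $s=b/\sigma^2$. Every elliptic diffusion with
smooth coefficients can be written as in \eqref{gen}. The invariant density
$\mu$ is proportional to $\rho/\sigma^2$, where $\rho\in H^1(\Omega)$ is a
probability density such that
\begin{equation}\label{weak}
\int_\Omega\big(Q(\nabla\rho-2s\rho),\nabla f\big)\,dx=0
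\qquad\text{for all }f\in H^1(\Omega).
\end{equation}
There is exactly one such density \cite{DV}.

\subsection{Discretization}
As in \cite{MW}, write $Q=\sum_{e\in\mathcal E}Q_e\,e\otimes e$. Here
$\mathcal E\subset\mathbb Z^d$ is a finite set of pairwise nonparallel vectors
containing the standard basis, and the functions $Q_e$ are Lipschitz and bounded
above and below by positive constants. To obtain this, choose $\mathcal E$ so
that the closure of the range of $Q$ lies in the interior of the cone generated
by the $e\otimes e$, and use a partition of unity. For the identity matrix take
the standard basis and $Q_e=1$.

Let $\delta=1/N$. Let $V$ be the set of $x\in\delta\mathbb Z^d$ such that the
open cube of side $\delta$ centred at $x$ meets $\Omega$, and let $m$ be the
uniform probability on $V$. For $x,y\in V$ with $y-x=\pm\delta e$ put
\[
r(x,y)=\frac{N^2}2Q_e\Big(\frac{x+y}2\Big).
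\]
For a vector field $g$, let $F_g(x,y)$ be its line integral along the segment
from $x$ to $y$. We extend $F_g$ additively to subgraphs and trajectories, and
write $F=F_s$.

The walk with rates $\sigma^2(x)r(x,y)e^{F(x,y)}$ approximates \eqref{gen}. Up
to a constant factor, it gives to an arborescence $\tau$ rooted at $x$ the
weight
\begin{equation}\label{weight}
\sigma^{-2}(x)\,e^{F(\tau)}R(\tau).
\end{equation}
The notation of Section \ref{sec:discrete} refers from now on to the symmetric
rates $r$, and a superscript $F$ refers to the rates $re^F$. Under $R/D'$ the
root is uniform and independent of the undirected tree. When $Q$ is the identity
this tree is the uniform spanning tree of $V$.

The constants $c,C>0$ may change from line to line and never depend on $N$. The
graph $V$ is roughly isometric to $N\Omega$, uniformly in $N$. It therefore
inherits volume growth of exponent $d$ and the Poincar\'e inequality on balls
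\cite{CS}. By Delmotte's theorem \cite{D}, the heat kernel
$p_u(x,y)=P_x(\omega_u=y)/m(y)$ satisfies, with
$\ell=\delta\vee\sqrt{u\wedge1}$ and for each $a\geq1$,
\begin{equation}\label{heat}
\begin{aligned}
p_u(x,y)&\le C\ell^{-d}e^{-c|x-y|/\ell},\\
p_u(x,y)&\ge c_a\ell^{-d}\qquad\text{if }u\ge\delta^2\text{ and }|x-y|\le a\ell.
\end{aligned}
\end{equation}
The lower bound at $u=1$ gives a spectral gap, and the upper bound controls the
trace of the semigroup. Hence the eigenvalues
$0=\lambda_0<\lambda_1\le\cdots$ of $\mathsf L$ satisfy
$\lambda_k\ge ck^{2/3}$.

We measure the size of a set by $H_\theta(K)=P_m(T_K\le\theta)$. For
$\delta^2\le\theta\le1$, the upper bound and the strong Markov property give the
first of the following estimates, and the second follows from it:
\begin{equation}\label{displ}
E_x\sup_{u\le\theta}|\omega_u-x|^k\le C_k\theta^{k/2},\qquad
H_\theta(B(x,\ell))\le C(\ell+\sqrt\theta)^d\quad(\ell>0).
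\end{equation}

Let $w(x)=1/\delta$ if one of the points $x\pm\delta e$ is missing from $V$, and
$w(x)=1$ otherwise. Put $I_u=\int_0^uw(\omega_v)\,dv$. The vertices of the first
kind in a ball of radius $\ell\ge\delta$ have measure at most
$C\delta\ell^{d-1}$. Thus \eqref{heat} gives
\begin{equation}\label{kato}
E_xI_u\le C\sqrt u,\qquad u\le1.
\end{equation}
If $g$ is bounded and Lipschitz, then, pairing opposite edges for the second
bound,
\begin{equation}\label{form}
|F_g(x,y)|\le C\delta(|g(x)|+\delta),\qquad
\Big|\sum_yr(x,y)F_g(x,y)\Big|\le Cw(x).
\end{equation}

The density of $P^F_x$ with respect to $P_x$ up to time $u$ is
\[
\cG_u=\exp\Big(F(\omega[0,u])-\int_0^u\phi(\omega_v)\,dv\Big),\qquad
\phi(x)=\sum_yr(x,y)(e^{F(x,y)}-1),
\]
and $|\phi|\le Cw$. For real $p$ the function
$\sum_yr\,[e^{pF}-1-p(e^F-1)]$ is bounded, so $E_x\cG_u^p\le e^{C_pu}$. By the
Cauchy--Schwarz inequality, for events that depend on $\omega[0,u]$,
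\begin{equation}\label{compare}
P_x^F(\cdot)\le e^{Cu}P_x(\cdot)^{1/2},\qquad
P_x(\cdot)\le e^{Cu}P^F_x(\cdot)^{1/2}.
\end{equation}
Since $p_1\ge c$, it follows that for all $x$ and $K$
\begin{equation}\label{doeblin}
P_x^F(\omega_1\in K)\ge c\,m(K)^2,\qquad
P_x(T_K\le2)\wedge P^F_x(T_K\le2)\ge cH_1(K)^2.
\end{equation}

\begin{lemma}\label{lem:pi}
The invariant probability $\pi_N$ of the rates $re^F$ converges weakly to
$\rho\,dx$.
\end{lemma}

\begin{proof}
For $f\ge0$, the bounds on $\cG_1$ and $p_1$ give
$\pi_N(f)=E^F_{\pi_N}f(\omega_1)\le C\|f\|_{L^2(m)}$. So
$\rho_N=\delta^{-d}\pi_N$, extended as a constant on each cube, is bounded in
$L^2$. Stationarity reads
\[
\sum_{x,y}r(x,y)\Big[(\rho_N(y)-\rho_N(x))\cosh F
-(\rho_N(x)+\rho_N(y))\sinh F\Big](f(y)-f(x))=0,
\]
where $F=F(x,y)$. Taking $f=\rho_N$ shows that the difference quotients of
$\rho_N$ along the edges are bounded in $L^2$. Along a subsequence, $\rho_N$
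converges weakly to a probability density in $H^1(\Omega)$, and the quotients
converge weakly to its derivatives. The boundary layer has vanishing volume and
does not contribute. Taking $f$ smooth we obtain \eqref{weak}, which identifies
the limit.
\end{proof}

\subsection{Line integrals up to a small stopping time}
In the next lemma it is important that the bounds are proportional to $ET$ or
$EI_T$, which may be much smaller than $\epsilon^2$.

\begin{lemma}\label{lem:mom}
Let $g$ be bounded and Lipschitz, and let $p\ge1$. Let $T$ be a stopping time
such that $E[(T-S)^+\mid\mathcal F_S]\le\epsilon^2$ for all stopping times $S$.
Put $X=I_T+\sup_{u\le T}|F_g(\omega[0,u])|$. If $\delta\le\epsilon\le\epsilon_0$,
then
\begin{gather}
ET^2\le2\epsilon^2ET,\qquad EI_T\le C\epsilon,\qquad
EI_T^2\le C\epsilon EI_T,\label{mom1}\\
E[X^ke^{pX}]\le C\epsilon^{k-2}ET,\qquad k=2,3,4.\label{mom2}
\end{gather}
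If moreover $g(\omega_0)=0$, then $E[F_g(\omega[0,T])^2]\le C\epsilon EI_T$.
The constants $C,\epsilon_0$ depend on $p$ and on the Lipschitz and supremum
norms of $g$.
\end{lemma}

\begin{proof}
Let $Y$ be continuous, increasing and adapted, with $Y_0=0$ and
$E[Y_\infty-Y_S\mid\mathcal F_S]\le a$ for all $S$. We have Kac's inequality
\begin{equation}\label{kac}
EY_\infty^{k+1}=k(k+1)E\int(Y_\infty-Y_u)Y_u^{k-1}dY_u\le(k+1)a\,EY_\infty^k.
\end{equation}
It applies to $u\wedge T$ with $a=\epsilon^2$. It applies to $I_{u\wedge T}$
with $a=C\epsilon$, by \eqref{kato} and because $T$ outlasts each time block of
length $2\epsilon^2$ with conditional probability at most $1/2$. This proves
\eqref{mom1}.

Next we use a good-$\lambda$ inequality, as in \cite{Bu}. The conditional mean
increase of $I_{u\wedge T}$ during any time $\theta$ is at most $C\sqrt\theta$.
Stopping when $I$ reaches $y$, we get
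\[
P(I_T>2y)\le C\alpha P(I_T>y)+P(T>\alpha^2y^2).
\]
Take $\alpha$ small and integrate against $y\,dy$. This gives $EI_T^2\le CET$.
By \eqref{kac}, $EI_T^k\le k!\,C^k\epsilon^{k-2}ET$ for all $k\ge2$.

By \eqref{form}, $F_g(\omega[0,u])$ differs by at most $CI_u$ from a martingale
$M_u$. For $|z|\le1/\delta$ the process $e^{zM_u-Cz^2u}$ is a supermartingale.
Take $z=c/\epsilon$ with $c$ small. Then
$E[\cosh(2zM_T)e^{-4Cz^2T}]\le1$. Since $\cosh^2y\le\cosh2y$, the
Cauchy--Schwarz inequality and \eqref{kac} give
\[
E\cosh(zM_T)\le\big(Ee^{4Cz^2T}\big)^{1/2}\le1+C'z^2ET.
\]
For $k\ge2$ we have $|y|^k/k!\le2(\cosh y-1)$. With Doob's inequality we
conclude that $EX^k\le k!\,C^k\epsilon^{k-2}ET$. Summing the exponential series
proves \eqref{mom2}.

If $g(\omega_0)=0$, then \eqref{form} gives
$EM_T^2\le CE[T(\delta^2+\sup_{u\le T}|\omega_u-\omega_0|^2)]$. This is at most
$C\epsilon^2ET$, by Cauchy--Schwarz, \eqref{mom1}, and \eqref{mom2} with $k=4$
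for constant fields. The last claim now follows from \eqref{mom1} and
$T\le I_T$.
\end{proof}

\section{Loop erasure}\label{sec:erasure}

On $\mathbb Z^2$ and $\mathbb Z^3$ the loop-erased walk is known to be more
regular than the walk \cite{L,LS}, and Young integrals along SLE were considered
in \cite{We}. We give a direct proof of the uniform estimates needed here.

Fix a self-avoiding path $\gamma(0)$ ending at $\omega_0$. Let $\gamma(u)$ be
the loop erasure of $\gamma(0)$ followed by $\omega[0,u]$. A time $v\in(0,u]$
\emph{survives up to $u$} if $\omega$ jumps at $v$ and $\omega[v,u]$ avoids
$\gamma(v-)$. This property can only be lost as $u$ increases. The path
$\gamma(u)$ consists of an initial piece of $\gamma(0)$ followed by the jumps at
the surviving times. We call the latter its \emph{new part}. The estimates in
this section are uniform in $\gamma(0)$, so they can be applied after any
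stopping time.

\begin{lemma}\label{lem:gap}
There is $c>0$ such that, for each $\theta\le1$, with probability at least $c$
some subinterval of $[0,\theta]$ of length $c\theta$ contains no time surviving
up to $\theta$.
\end{lemma}

\begin{proof}
We adapt the argument of Lyons, Peres and Schramm \cite{LPS}. Let
$\ell^2=\theta/(2a+1)$, where $a$ is a constant chosen below. If $\ell<\delta$,
with probability at least $c$ the walk does not jump at all. Assume then
$\ell\ge\delta$.

Let $\omega'$ be an independent walk started uniformly in $B(\omega_0,\ell)$,
and let $\zeta,\zeta'$ be independent exponential times of mean $\ell^2$. Put
\[
J=|V|\int_0^\zeta\!\!\int_0^{\zeta'}\mathbf 1\{\omega_u=\omega'_{u'}\}\,du'du,
\qquad G=\int_0^\infty e^{-u/\ell^2}p_u\,du.
\]
We have $\sum_zm(z)G(y,z)G(z,y')=\int_0^\infty ue^{-u/\ell^2}p_u(y,y')\,du$. By
\eqref{heat} this is at least $c\ell^{4-d}$ when $|y-y'|\le\ell$, and it is at
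most $C\ell^{4-d}$ because $d<4$. Thus $EJ\ge c\ell^{4-d}$. Ordering the times
and using Cauchy--Schwarz,
\[
EJ^2\le4\Big(\max_y\sum_zm(z)G(y,z)^2\Big)^2\le C\ell^{8-2d}.
\]

Given an intersection $\omega_u=\omega'_{u'}$, let $y$ be the first vertex along
$\gamma(u)$ that belongs to $\omega'[u',\zeta']$. Call the intersection
favourable if $\zeta-u\ge\ell^2/4$ and no earlier vertex of $\gamma(u)$ belongs
to $\omega[u,\zeta]$. Given the two pasts, the two futures are exchangeable. So
an intersection is favourable with conditional probability at least
$\frac12-\frac14$. By the second moment method a favourable intersection exists
with probability at least $c_1$, which does not depend on $a$. In that case
$y\in\gamma(v)$ for all $v\in[u,\zeta]$.

Choose $a$ so that, with probability at least $c_1/2$, we also have
$\zeta,\zeta'\le a\ell^2$ and $|\omega_\zeta-\omega_0|\le a\ell$. When the last
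inequality holds, \eqref{heat} shows that the law of the walk after time
$\zeta+\ell^2$, given $\omega[0,\zeta]$, dominates a constant times the law of
$\omega'$. Hence, with probability at least $c$, there are
$u\le\zeta-\ell^2/4$ and a vertex that lies on $\gamma(v)$ for all
$v\in[u,\zeta]$ and is visited during $[\zeta,\theta]$. Then no time in
$(u,\zeta)$ survives.
\end{proof}

We regard lattice paths as polygonal curves, and write $\|\cdot\|_q$ for the
$q$-variation.

\begin{lemma}\label{lem:var}
There is $q\in(1,2)$ such that for each integer $L\geq 1$
\begin{equation}\label{var}
E\sup_{u\le L}\|\text{\rm new part of }\gamma(u)\|_q\le C_L.
\end{equation}
Moreover, uniformly in $N$ and $\gamma(0)$,
\begin{equation}\label{cap}
\lim_{\kappa\to0}\int_0^1P\big(H_1(\gamma(u))<\kappa\big)\,du=0.
\end{equation}
\end{lemma}

\begin{proof}
We first count the surviving times, by a mean porosity argument in the spirit of
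\cite{KR}. Let $M$ be a large even integer. For $j\ge0$, tile $(0,L]$ by
intervals of length $M^{-j}$, said to be of level $j$. Let $\mathcal N_j$ be the
maximum, over $u\le L$, of the number of these intervals that contain a time
surviving up to $u$.

Call an interval pierced if one of its $M$ children contains no time surviving
up to the right end of the interval. By Lemma \ref{lem:gap}, this has
conditional probability at least $c$ given the past at the midpoint. For $J$ of
level $j$, let $k(J)$ be the number of its pierced strict ancestors of level at
least $j_0=\lfloor j/2\rfloor$. Put $\vartheta=M/(M-1)$.

Fix $u$. Give mass $M^{-j_0}$ to each interval of level $j_0$ contained in
$(0,u]$. Then, repeatedly, share the mass of each interval equally among those
of its children that contain a time surviving up to $u$. An interval $J$ of
level $j$ reached in this way receives at least $M^{-j}\vartheta^{k(J)}$, and
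the total mass is at most $L$. At most $M^{j-j_0}$ other intervals of level $j$
contain a surviving time. By Cauchy--Schwarz,
\[
\mathcal N_j\le M^{j-j_0}
+M^j\Big(L\sum_{J}M^{-j}\vartheta^{-k(J)}\Big)^{1/2},
\]
where the sum is over all the intervals of level $j$. A uniformly chosen $J$
lies in the left half of each ancestor independently with probability $1/2$, and
the right halves of those ancestors are disjoint. By successive conditioning,
the sum has mean at most $L(1-\frac c{2M})^{j-j_0}$. So, for some
$\beta\in(0,1/2)$,
\begin{equation}\label{count}
E\mathcal N_j\le C_LM^{(1-\beta)j}.
\end{equation}

Let $j_*$ be the last level with $M^{-j_*}\ge\delta^2$. For $j<j_*$, let $O_j$
be the largest oscillation of $\omega$ on the closure of an interval of level
$j$. Let $O_{j_*}$ be the largest total variation at level $j_*$. By
\eqref{displ} and the bound on the jump rates,
$EO_j^k\le C_{k,L}M^{j-jk/2}$. Let $\omega^j_v$ be the position of the walk at
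the left end of the interval of level $j$ containing $v$. Restricted to the
surviving times, $\omega^{j+1}-\omega^j$ has $q$-variation at most
$2O_j\mathcal N_{j+1}^{1/q}$. Similarly $\omega-\omega^{j_*}$ has $q$-variation
at most $CO_{j_*}\mathcal N_{j_*}^{1/q}$, and $\omega^0$ has $q$-variation at
most $CL$. By H\"older's inequality, for large $k$ the left side of \eqref{var}
is at most
\[
C_{k,L}\sum_{j\ge0}M^{j(\frac1k-\frac12+\frac{1-\beta}q)}.
\]
This is finite if $2(1-\beta)<q<2$ and $k$ is large enough.

For \eqref{cap}, let $\theta=M^{-j}$ and $u\le1$. If $H_1(\gamma(u))<\kappa$,
then by \eqref{heat} the trajectory $\omega[u+\theta,2]$ meets $\gamma(u)$ with
conditional probability at most $C\theta^{-d/2}\kappa$. Suppose it does not, and
consider the first vertex along $\gamma(u)$ that belongs to $\omega[u,2]$. The
last departure from this vertex occurs in $(u,u+\theta]$ and survives up to time
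$2$. By \eqref{count}, the integral in \eqref{cap} is therefore at most
$C\theta^{-d/2}\kappa+C\theta^\beta$. Let $\kappa\to0$ and then $j\to\infty$.
\end{proof}

We shall also use a symmetry. When $\gamma(0)$ is a single vertex, the surviving
times cut a finite trajectory $\omega$ into the loops of \eqref{lerw}. Let
$\omega^*$ be obtained by reversing each of these loops. Since $r$ is symmetric,
this involution preserves the path measure. It also preserves the loop erasure,
the durations of the loops and the time spent at each vertex. Finally,
\begin{equation}\label{flip}
F(\LE(\omega))=\tfrac12\big(F(\omega)+F(\omega^*)\big).
\end{equation}

\section{Continuous arborescences}\label{sec:arb}

Take an arborescence with law $R/D'$ and independent uniform vertices
$a_0,a_1,\dots$ Let $\gamma_0$ be the branch from $a_0$ to the root, and let
$\gamma_i$ be the branch from $a_i$ to the union of the previous ones. We write
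$\tau^n=(\gamma_0,\dots,\gamma_n)$. For $K\ne\emptyset$ define
\[
\begin{aligned}
\Lambda(K,\eta)&=P_m\big(\LE(\omega[0,T_K])=\eta\big),\\
\Pi(K,\eta)&=\int_0^\infty P_m\big(\LE(\omega[0,u])=\eta,\ u<T_K\big)\,du.
\end{aligned}
\]
By (F1), $\gamma_0$ has law $\Gamma(\eta)=R(\eta)D(\eta)/(|V|D')$. By (F3),
$\gamma_i$ has conditional law $\Lambda(\tau^{i-1},\cdot)$. Note that, by
\eqref{lerw},
\begin{equation}\label{balance}
\Gamma(\gamma)\Pi(\gamma,\eta)
=\mathbf 1\{\gamma\cap\eta=\emptyset\}
\frac{R(\gamma)R(\eta)D(\gamma\cup\eta)}{|V|^2D'}
=\Gamma(\eta)\Pi(\eta,\gamma).
\end{equation}
The same identity holds for $\Gamma^F$ and $\Pi^F$.

To study the tree given a part $K\ne\emptyset$ of it, we use a \emph{restarted
chain}. Collapse $K$ to a vertex $o$, keeping its entering edges distinct and
deleting its exiting edges. Add a vertex $o'$, an edge from $o$ to $o'$ of rate
$1$, and an edge from $o'$ to each $x\in V$ of rate $m(x)$. Put $F=0$ on the new
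edges and $w=0$ at $o,o'$.

In a random arborescence of this chain, let $\gamma_0$ be the branch from $o'$
with $o'$ removed. Let $\gamma_i$, $i\ge1$, be the branch from $a_i$ to
$K\cup\tau^{i-1}$. By (F2), $\gamma_0$ is the loop erasure of the stationary
trajectory since its last visit to $o'$. Its law is therefore
\begin{equation}\label{gammaK}
\Gamma_K=\frac{\mathbf 1_\emptyset+\Pi(K,\cdot)+\Lambda(K,\cdot)}{2+E_mT_K},
\end{equation}
where $\mathbf 1_\emptyset$ is the unit mass at the empty path. The three terms
correspond to the root being $o'$, a point of $V\setminus K$, or $o$. The branch
$\gamma_i$ has conditional law $\Lambda(K\cup\tau^{i-1},\cdot)$.

We denote the law of the branches by $\PP_K$. The index $K=\emptyset$ refers to
the original chain, so $\Gamma_\emptyset=\Gamma$. In this section and the next
we assume that
\begin{equation}\label{K}
K=\emptyset\qquad\text{or}\qquad H_1(K)\ge\kappa,
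\end{equation}
for a fixed $\kappa>0$. In the second case the constants may depend on $\kappa$,
but not otherwise on $K$.

\subsection{Wilson's algorithm without long loops}
Call a trajectory \emph{$h$-short} if each of the loops in \eqref{lerw} lasts at
most $h$. We define a measure $\WW_h$ on the values of $\tau^n$ by erasing the
loops of walks started from $m$. If $K=\emptyset$, the first walk is stopped at
a time distributed according to Lebesgue measure. If $K\ne\emptyset$, we add up
the three alternatives in the numerator of \eqref{gammaK}. Each later walk is
stopped on hitting $K$ or a previous branch. We keep only the outcomes in which
all the walks are $h$-short, and we do not normalize.

\begin{lemma}\label{lem:dom}
For $h\le1$ and all $n$, we have $\PP_K\le e^{Ch^{-3/2}}\WW_h$ as measures on
the values of $\tau^n$.
\end{lemma}

\begin{proof}
Fix $\tau^n$, list its vertices outside $K$ in order of appearance, and define
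$K_j$ and $f_j$ as for \eqref{lerw}. Divide both measures by $R(\tau^n)$ and by
the probability of the starting points. What remains of $\PP_K$ is at most
$D(K\cup\tau^n)/D(K)$, with $D'$ in place of $D(\emptyset)$. What remains of
$\WW_h$ is $\prod_j\int_0^hf_j$.

By symmetry of the rates, $f_j(u)=\int e^{-\lambda u}\nu_j(d\lambda)$ for a
positive measure $\nu_j$ on $[0,\infty)$. Let $z=2/h$. From
$e^{-\lambda h}\le(1+\lambda/z)^{-2}$ and Cauchy--Schwarz,
\[
\int_0^hf_j\,du\ge\int\frac{\lambda+2z}{(\lambda+z)^2}\,d\nu_j
\ge\Big(\int\frac{d\nu_j}{\lambda+z}\Big)^2\Big/\int\frac{d\nu_j}{\lambda+2z}.
\]
By Cramer's rule $\int(\lambda+z)^{-1}d\nu_j=D_z(K_{j+1})/D_z(K_j)$, so the
product over $j$ telescopes. Since $D_z^2\ge D\,D_{2z}$, we get
\[
\prod_j\int_0^hf_j\,du\ge D(K\cup\tau^n)\frac{D_{2z}(K)}{D_z(K)^2}.
\]
Let $\lambda_0^K\le\lambda_1^K\le\cdots$ be the eigenvalues of $\mathsf L$
restricted to $V\setminus K$. By interlacing,
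$\lambda^K_k\ge\lambda_k\ge ck^{2/3}$. Therefore
\[
\frac{D_z(K)^2}{D_{2z}(K)}
\le(\lambda_0^K+z)\prod_{k\ge1}\lambda_k^K
\Big(1+\frac{z^2}{\lambda_k(\lambda_k+2z)}\Big)
\le(\lambda_0^K+z)\,e^{Cz^{3/2}}\prod_{k\ge1}\lambda_k^K.
\]
If $K=\emptyset$, the right side is $ze^{Cz^{3/2}}D'$. Otherwise
$\lambda_0^K\ge c$ by \eqref{doeblin}, and the right side is at most
$Cze^{Cz^{3/2}}D(K)$.
\end{proof}

From now on, a statement that involves $n$ is meant for all $N$ large enough in
terms of $n$. We put $\theta_n=n^{-1/(2d)}$.

\begin{lemma}\label{lem:apriori}
For each $i$, the laws of $\|\gamma_i\|_q$ under $\PP_K$ are tight. For $n\ge1$,
$p\in\mathbb R$ and $a>0$,
\begin{gather}
\EE_Ke^{pF(\tau^n)}\le e^{C_pn^{3/4}},\label{expmom}\\
\PP_K\big(H_{\theta_n}(K\cup\tau^n)<1-an^{-1/4}\big)\le e^{-(a-C)n^{3/4}}.
\label{holes}
\end{gather}
\end{lemma}

\begin{proof}
Let $T^h$ be the time at which a walk ceases to be $h$-short. For small $h$,
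repeated use of Lemma \ref{lem:gap} shows that $T^h$ satisfies the hypothesis of
Lemma \ref{lem:mom} with $\epsilon^2=Ch$. Under $\WW_h$ each walk is stopped no
later than its own $T^h$. By \eqref{mom1}, for fixed $h$ and $n$, the outcomes
in which some walk lasts longer than $L$ have mass at most $C_n/L$. Tightness
then follows from \eqref{var} and Lemma \ref{lem:dom}.

Now take $h=h_0n^{-1/2}$ with $h_0$ small, so that the factor in Lemma
\ref{lem:dom} is $e^{Cn^{3/4}}$. Let $X$ be as in Lemma \ref{lem:mom}, with
$T=T^h$ and $g=s$. By \eqref{flip} and convexity, a walk stopped at a hitting
time satisfies
\[
E\big[e^{pF(\LE(\omega))};\,h\text{-short}\big]
\le E\big[e^{pF(\omega)};\,h\text{-short}\big]
\le Ee^{|p|X}\le1+C_p\sqrt h.
\]
In the same way, a walk stopped according to Lebesgue measure contributes at
most $E[T^he^{|p|X}]\le C_p$. Multiplying these bounds gives \eqref{expmom}.

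On the event in \eqref{holes}, the same inequality holds for each of the smaller
sets $K\cup\tau^{i-1}$. Given such a set, the next walk lasts longer than
$\theta_n$ with probability at least $an^{-1/4}$. Since
$P(T^h\ge\theta_n)\le Ch/\theta_n\le Cn^{-1/4}$, that walk is $h$-short with
probability at most $1-(a-C)n^{-1/4}$. Multiplying over $i=1,\dots,n$ proves
\eqref{holes}.
\end{proof}

\subsection{Scaling limit}
Consider oriented curves in a closed ball containing a neighbourhood of
$\overline\Omega$, up to reparametrization, with the uniform distance. The sets
$\{\|\gamma\|_q\le y\}$ are compact. Since $q<2$, the Young integral
$\int_\gamma s$ of a Lipschitz field is defined and continuous on each of them
\cite[Chapters 5 and 6]{FV}. On lattice paths it equals $F(\gamma)$.

\begin{definition}\label{def:D}
A \emph{continuous arborescence} is a sequence $\tau=(\gamma_i)_{i\ge0}$ of
curves of finite $q$-variation in $\overline\Omega$, such that each $\gamma_i$
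with $i\geq1$ ends on the union of the previous ones. Its root is the endpoint
of $\gamma_0$. We put $\int_{\tau^n}s=\sum_{i=0}^n\int_{\gamma_i}s$.

We denote by $\cD$ any subsequential weak limit of $\PP_\emptyset$ as
$N\to\infty$, in the product topology. We denote by $\cD_x$ its conditional law
given that the root is $x$.
\end{definition}

By Lemma \ref{lem:apriori}, such limits exist and are carried by continuous
arborescences. They depend neither on $s$ nor on $\sigma$, and their root is
uniform in $\Omega$. By tightness of the $q$-variations, $F(\tau^n)$ converges
in law to $\int_{\tau^n}s$, jointly with the branches. By \eqref{expmom} its
exponential is uniformly integrable. Hence
\begin{equation}\label{Dn}
\cD_n(d\tau)=\frac1{Z_n\sigma^2(x)}\,e^{\int_{\tau^n}s}\,\cD_x(d\tau)\,dx
\end{equation}
is a probability measure for a suitable $Z_n\in(0,\infty)$. It is the weak limit
of the analogous lattice measures.

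\section{Approximate stationarity}\label{sec:stat}

We first compare two ways of weighting one excursion.

\begin{lemma}\label{lem:exc}
Let $t\subset V$, and let $T$ be the time of the first jump into $t$. Suppose
that $\max_xE_xT\le\epsilon^2$, where $\epsilon\ge\delta$ is small enough. Let
$\gamma$ be $\LE(\omega[0,T))$ followed by the last jump, and put
$\Theta=F(\gamma)-\log\cG_T$. Then, for every $x\in V$,
\begin{gather}
E_x^F[e^\Theta-1-\Theta]\le C\epsilon E_x^FI_T,\qquad E_x^FI_T\le C\epsilon,
\label{exc1}\\
E_x\int_0^T\Big(|e^{F(\gamma)}-1|
+\Big|e^{F(\LE(\omega[0,v]))}\frac{\cG_T}{\cG_v}-1\Big|\Big)dv
\le C\epsilon E_xT,\label{exc2}\\
E_x\big[|e^{F(\gamma)}-1|+|\cG_T-1|\big]\le C\epsilon.\label{exc3}
\end{gather}
\end{lemma}

\begin{proof}
Lemma \ref{lem:mom} applies to $T$. Let $X$ be defined there with $g=s$, and let
$Y=X(\omega)\vee X(\omega^*)$. Then $Y$ also satisfies \eqref{mom2}. By
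\eqref{flip}, $|F(\gamma)|\le Y$, and $|\log\cG_v|\le CY$ for $v\le T$. Hence
\[
E^F_x[e^\Theta-1-\Theta]\le E_x[\Theta^2e^{CY}]
\le E_x\Theta^2+CE_x[Y^3e^{CY}]\le E_x\Theta^2+C\epsilon E_xT.
\]
A constant field has the same integral along $\omega$ and $\omega^*$. So, with
$g=s-s(x)$,
\[
\Theta=\tfrac12\big(F_g(\omega^*)-F_g(\omega)\big)+\int_0^T\phi(\omega_v)\,dv,
\]
and Lemma \ref{lem:mom} gives $E_x\Theta^2\le C\epsilon E_xI_T$. Moreover
\[
|E_x^FI_T-E_xI_T|\le(E_xI_T^2)^{1/2}\big(E_x(\cG_T-1)^2\big)^{1/2}
\le C\sqrt\epsilon\,E_xI_T.
\]
Since $T\le I_T$, this proves \eqref{exc1}.

The second term in \eqref{exc2} is at most
$|e^{F(\LE(\omega[0,v]))}-1|\,\cG_T/\cG_v+|\cG_T/\cG_v-1|$, and $\cG_T/\cG_v$ has
conditional mean one given $\omega[0,v]$. For each fixed $v$, apply \eqref{flip}
to $\omega[0,v]$ on the event $v<T$, with the convex function $e^{|y|}-1$. It
follows that the left side of \eqref{exc2} is at most $3E_x[T(e^{CY}-1)]$. The
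left side of \eqref{exc3} is at most $2E_x[e^{CY}-1]$. Both claims follow from
Cauchy--Schwarz, \eqref{mom1} and \eqref{mom2}.
\end{proof}

Let $\Gamma_{K,n}$ be the law of $\gamma_0$ under the probability proportional
to $e^{F(\tau^n)}\PP_K$. When the root moves as in (F2), the branch $\gamma_0$
is extended by the trajectory and its loops are erased. This is a Markov
process. Let $\cP^F_u$ be its semigroup when the root moves with the rates
$re^F$, restarted if $K\ne\emptyset$. By (F2), $\Gamma_K^F$ is invariant for
$\cP^F_u$. We write $\|\cdot\|$ for the total variation norm.

\begin{lemma}\label{lem:stat}
Under \eqref{K}, for all $u\in[0,1]$,
\[
\|\Gamma_{K,n}\cP^F_u-\Gamma_{K,n}\|\le Cn^{-1/(8d)}.
\]
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Let $A=\{a_0,\dots,a_n\}$ if $K=\emptyset$, and
$A=\{o,o',a_1,\dots,a_n\}$ otherwise. Let $\PP$ be the joint law of the points
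$a_i$ and of an independent stationary chain without drift. The skeleton at each
time is described by $\tau^n$ and has law $\PP_K$. When $K\neq\emptyset$, we
identify the vertex set of a skeleton or core with a subset of $V$ containing
$K$.

Define a probability $\PP^*$ as follows. Weight the points and the past before
time $0$ by $e^{F(\tau^n)}/\EE_Ke^{F(\tau^n)}$, and continue after time $0$ with
the rates $re^F$. Under $\PP^*$, the branch $\gamma_0$ at time $u$ has law
$\Gamma_{K,n}\cP^F_u$.

\smallskip
\noindent\emph{Step 1: the excursions are small.}
Call a core $t$ good if $H_{\theta_n}(t)\ge1-2an^{-1/4}$, where $a$ is a large
constant. Let $\mathsf G$ be the event that the core is good throughout $[0,1]$.

Let $S$ be the first renewal in $[-n,1]$ that produces a bad core, if there is
one. During $[S,S+\theta_n]$ the skeleton is contained in the union of that core
and $\omega[S,S+\theta_n]$. The probability of leaving $o$ or $o'$ during this
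interval is at most $\theta_n$. Apart from this event, by \eqref{displ} the
trajectory increases $H_{\theta_n}$ by at most $C\theta_n^{d/2}=Cn^{-1/4}$ on
average. So, for large $a$, with conditional probability at least $1/2$ the
event in \eqref{holes} holds throughout $[S,S+\theta_n]$. By stationarity,
\[
\tfrac12\theta_n\,\PP(S\text{ exists})\le(n+2)e^{-(a-C)n^{3/4}}.
\]

It remains to treat the core at time $0$ when there is no renewal in $[-n,0]$.
If $K\ne\emptyset$, this case has probability at most $Ce^{-cn}$ by
\eqref{doeblin}, since each jump into $o$ is a renewal. If $K=\emptyset$, the
core is the subtree spanned by $n+1$ independent uniform points. Its vertex set
then has the law of that of $\tau^{n-1}$, and \eqref{holes} applies, with the
same proof for $n-1$ branches. Altogether
$\PP(\mathsf G^c)\le e^{-(a-C)n^{3/4}}$ for large $n$.

Since $\EE_Ke^{F(\tau^n)}\,\EE_Ke^{-F(\tau^n)}\ge1$, \eqref{expmom} and the
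bound on $\cG_1$ show that, up to time $1$, the density $d\PP^*/d\PP$ has $L^2$
norm at most $e^{Cn^{3/4}}$. We can therefore fix $a$ so that
\begin{equation}\label{good}
\PP^*(\mathsf G^c)\le e^{-n^{3/4}}.
\end{equation}

If $t$ is good and $\delta^2\le v\le1$, then by \eqref{heat} a walk from any
point avoids $t$ during $[v,v+\theta_n]$ with probability at most
$Cv^{-d/2}n^{-1/4}$. This is less than $1/2$ when $v$ is a large multiple of
$\theta_n$. Thus Lemma \ref{lem:exc} applies to every good core, with
$\epsilon^2=C\theta_n$. Note that $\sqrt\epsilon\le Cn^{-1/(8d)}$.

\smallskip
\noindent\emph{Step 2: an exactly stationary process.}
Let $\xi(u)$ record the points $a_i$, the core $t$ at time $u$, the whole
excursion $\omega$ in progress at that time, and its age $v$. It determines the
skeleton at time $u$. Under $\PP$, the rate at which the skeleton enters a given
state equals the rate at which it leaves it. So, by (F1), the law of $\xi(0)$
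given the points is proportional to
\[
R(t)D(t)\,r(x)\,P_x(d\omega)\,\mathbf 1\{0\le v<T\}\,dv,
\]
where $x$ is the root of $t$. Let $\nu^\circ$ be the law of $\xi(0)$ under
$\PP$, multiplied by $e^{F(t)}/\EE_Ke^{F(\tau^n)}$. Put
\[
\hat\nu=e^{F(\gamma)}\nu^\circ,\qquad
\nu^*=e^{F(\LE(\omega[0,v]))}\frac{\cG_T}{\cG_v}\,\nu^\circ.
\]
Then $\nu^*$ is the law of $\xi(0)$ under $\PP^*$.

Let $\hat\PP$ be the finite measure under which $\xi(0)$ is distributed as
$\hat\nu$ and each later excursion is drawn from
\[
\hat P_x=e^{F(\gamma)}P_x\big/E_xe^{F(\gamma)}.
\]
Lemma \ref{lem:exchange} gives an invariant measure for the sequence of pairs
$(t,\omega)$ generated in this way. The measure $\hat\nu$ is obtained from it by
attaching an age with Lebesgue measure on $[0,T)$. Hence $\xi$ is stationary
under $\hat\PP$.

Restricted to good cores, both $\hat\nu$ and $\nu^*$ are within
$C\epsilon\,\nu^\circ(\text{good})$ of $\nu^\circ$. For $x\in V\setminus K$ this
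is \eqref{exc2}. For $x=o$ both densities equal one. For $x=o'$ we average over
the first jump, and use \eqref{exc3} during the holding time and \eqref{exc2}
after it. Since $\nu^*$ is a probability, it follows that
$\nu^\circ(\text{good})\le2$, and so
\begin{equation}\label{initial}
\|(\hat\nu-\nu^*)\mathbf 1_{\rm good}\|\le C\epsilon.
\end{equation}

\smallskip
\noindent\emph{Step 3: comparison of the two processes.}
For a good core, the relative entropy of $P_x^F$ with respect to $\hat P_x$ is
\[
\log E_x^Fe^\Theta-E_x^F\Theta\le E^F_x[e^\Theta-1-\Theta]
\le C\epsilon E_x^FI_T.
\]
This follows from \eqref{exc1}, averaged over the first jump if $x=o'$. Fix
$\xi(0)$ with a good core. Run both processes until the first renewal that comes
after time $1$ or produces a bad core. By the chain rule, the relative entropy
of the two laws is at most $C\epsilon$ times the mean increase of $I$ under
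$\PP^*$ up to that renewal. This mean is bounded. Indeed, up to time $1$ we use
\eqref{kato}, \eqref{kac} and the bound on $\cG_1$, noting that the mean number
of restarts is at most one. After time $1$ we use \eqref{exc1}. By Pinsker's
inequality the two laws are within $C\sqrt\epsilon$ of each other.

Let $\mathcal S$ be any set of values of $\xi$ with good core. By this
comparison, \eqref{initial} and stationarity,
\[
\PP^*(\xi(u)\in\mathcal S,\ \mathsf G)
\le\hat\PP(\xi(u)\in\mathcal S)+C\sqrt\epsilon
=\hat\nu(\mathcal S)+C\sqrt\epsilon
\le\nu^*(\mathcal S)+C'\sqrt\epsilon.
\]
Together with \eqref{good}, this shows that under $\PP^*$ the laws of $\xi(u)$
and $\xi(0)$ are within $C\sqrt\epsilon$. Since $\gamma_0$ is a function of
$\xi$, the lemma follows.
\end{proof}

\section{Representation of the invariant measure and of the tree}
\label{sec:main}

Recall that $d\in\{2,3\}$, that $\Omega,Q,s,\sigma$ are as in Section
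\ref{sec:walks}, and that $\cD$ is any scaling limit as in Definition
\ref{def:D}.

\begin{theorem}\label{th:root}
The invariant density $\mu$ of the reflected diffusion \eqref{gen} satisfies,
for all $n\geq1$,
\[
\int_\Omega\Big|\,\mu(x)-\frac1{Z_n\sigma^2(x)}
\int\cD_x(d\tau)\,e^{\int_{\tau^n}s}\Big|\,dx\le Cn^{-1/(8d)}.
\]
The constant $C$ depends neither on $n$ nor on the subsequence that defines
$\cD$.
\end{theorem}

\begin{proof}
The coefficient $\sigma$ multiplies both densities, before normalization, by the
same function bounded above and below. So we may take $\sigma=1$. Let $\nu$ be
the law of the root under $\Gamma_{\emptyset,n}$, and let $\mathsf P$ be the
transition matrix at time $1$ of the rates $re^F$. By Lemma \ref{lem:stat},
$\|\nu\mathsf P-\nu\|\le Cn^{-1/(8d)}$.

For any subset of $V$, either it or its complement has measure at least $1/2$.
So by \eqref{doeblin} two rows of $\mathsf P$ differ on any set by at most
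$1-c$. Therefore
\[
\|\nu-\pi_N\|\le\|\nu-\nu\mathsf P\|+(1-c)\|\nu-\pi_N\|,
\]
and $\|\nu-\pi_N\|\le Cn^{-1/(8d)}$. Let $N\to\infty$. Then $\nu$ converges
weakly to the law of the root under \eqref{Dn}, and $\pi_N$ converges weakly to
$\mu\,dx$ by Lemma \ref{lem:pi}. The total variation norm is lower
semicontinuous under weak convergence, and the claim follows.
\end{proof}

We now show that the same weights describe the whole arborescence. On the
lattice, choose an arborescence with probability proportional to the full weight
\eqref{weight}, and record its branches from independent uniform points.

\begin{theorem}\label{th:tree}
Along the subsequence that defines $\cD$, the law of these branches converges
weakly to a probability $\cD^{s,\sigma}$ on continuous arborescences. For every
$k$, the law of $\tau^k$ under
\[
\frac1{Z_n\sigma^2(x)}\,e^{\int_{\tau^n}s}\,\cD_x(d\tau)\,dx
\]
converges in total variation, as $n\to\infty$, to its law under
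$\cD^{s,\sigma}$. In particular, under $\cD^{s,\sigma}$ the root has density
$\mu$, and the law of $\tau^k$ is absolutely continuous with respect to its law
under $\cD$.
\end{theorem}

\begin{proof}
Again we may take $\sigma=1$. The full weights then give the law
$\PP^F_\emptyset$. We write $\Gamma_n=\Gamma_{\emptyset,n}$.

\smallskip
\noindent\emph{Step 1: adding a branch to a given set.}
Let $\cZ_n(K)$ be the mean of $e^{F(\gamma_1)+\dots+F(\gamma_n)}$ for $n$
branches attached successively to $K$ with the kernel $\Lambda$. Then
$\Gamma_{K,n}(\eta)$ is proportional to
$\Gamma_K(\eta)e^{F(\eta)}\cZ_n(K\cup\eta)$. Put
\[
\Pi_n(K,\eta)=\Pi(K,\eta)\,e^{F(\eta)}\frac{\cZ_n(K\cup\eta)}{\cZ_n(K)},
\]
and define $\Lambda_n$ from $\Lambda$ in the same way.

Suppose that $H_1(K)\ge\kappa$. By \eqref{doeblin}, from any state the restarted
chain with drift is at $o'$ at time $3$ with probability at least $c_\kappa$. In
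that case $\gamma_0$ is empty. So $\cP_3^F$ contracts total variation distances
by a factor $1-c_\kappa$, and Lemma \ref{lem:stat} gives
$\|\Gamma_{K,n}-\Gamma^F_K\|\le C_\kappa n^{-1/(8d)}$. Also
$\Gamma_K^F(\emptyset)\ge c_\kappa$. Divide each of the two measures by its atom
at the empty path and use \eqref{gammaK}. For large $n$ we obtain
\begin{equation}\label{kernels}
\|\Pi_n(K,\cdot)-\Pi^F(K,\cdot)\|+\|\Lambda_n(K,\cdot)-\Lambda^F(K,\cdot)\|
\le C_\kappa n^{-1/(8d)}.
\end{equation}

\smallskip
\noindent\emph{Step 2: the first branch is neither too thin nor too dense.}
Fix $\alpha>0$, and let
\[
\cK=\{\gamma:H_1(\gamma)\ge\kappa\},\qquad
\cK'=\{\gamma\in\cK:P_m^F(T_\gamma\le\theta)\le1/4\}.
\]
We claim that $\theta,\kappa\in(0,1)$ can be chosen so that, for all large $n$,
\begin{equation}\label{typical}
\Gamma_n(\cK')\wedge\Gamma^F(\cK')\ge1-\alpha,\qquad
\int_0^\theta P_m^F\big(\LE(\omega[0,u])\notin\cK\big)\,du\le\theta/4.
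\end{equation}
By Lemma \ref{lem:stat}, up to an error that vanishes as $n\to\infty$, we may
first let $\Gamma_n$ or $\Gamma^F$ evolve for any bounded time.

By \eqref{compare} there is $\kappa_0>0$ such that $H_\theta(\gamma)\le2\kappa_0$
implies $P_m^F(T_\gamma\le\theta)\le1/4$. Evolve for a long time $L$. By
\eqref{doeblin}, with probability at least $1-\alpha/8$ the walk hits the
shortest initial piece of $\gamma(0)$ with $H_1\ge\kappa_0$, if there is one. In
that case the vertices of $\gamma(L)$ that precede its new part form a set with
$H_\theta\le H_1<\kappa_0$. By \eqref{var} and \eqref{compare}, for a suitable
$y$ the new part has $q$-variation at most $y$ with probability at least
$1-\alpha/8$. It is then covered by $1+y^q\theta^{-q/2}$ balls of radius
$\sqrt\theta$. Since $q<d$, \eqref{displ} shows that it has
$H_\theta\le\kappa_0$ for $\theta$ small. Fix such a $\theta$.

Next, evolve for a uniform time in $[0,1]$. By \eqref{cap} and \eqref{compare},
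for $\kappa$ small the resulting path is in $\cK$ with probability at least
$1-\alpha/4$, and the last inequality in \eqref{typical} holds. This proves the
claim.

\smallskip
\noindent\emph{Step 3: the law of the first branch.}
By \eqref{doeblin}, the total mass of $\Pi^F(\gamma,\cdot)$ is bounded on $\cK$
by a constant $C_1$. Define a Markov kernel $\mathsf M$ on paths by
$\mathsf M(\gamma,\eta)=\Pi^F(\gamma,\eta)/C_1$ for distinct
$\gamma,\eta\in\cK$, putting all the remaining mass on the diagonal.

By \eqref{balance}, both $\Gamma^F(\gamma)\Pi^F(\gamma,\eta)$ and
$\Gamma_n(\gamma)\Pi_n(\gamma,\eta)$ are symmetric in $\gamma$ and $\eta$.
Therefore $\Gamma^F\mathsf M=\Gamma^F$ and, by \eqref{kernels},
\[
\|\Gamma_n\mathsf M-\Gamma_n\|\le C_\kappa n^{-1/(8d)}.
\]
If $\gamma,\gamma'\in\cK'$, the walk with drift started from $m$ avoids both of
them up to time $\theta$ with probability at least $1/2$. By \eqref{typical},
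\[
\sum_{\eta\in\cK}\Pi^F(\gamma,\eta)\wedge\Pi^F(\gamma',\eta)\ge\theta/4.
\]

Write $\Gamma_n-\Gamma^F=\Delta(\nu_+-\nu_-)$, where $\Delta\geq0$ and $\nu_\pm$
are mutually singular probabilities. If $\Delta>2\alpha$, then
$\nu_\pm(\cK')\ge1/2$ by \eqref{typical}. Hence
$\|\nu_+\mathsf M-\nu_-\mathsf M\|\le2-\theta/(8C_1)$, and so
\[
2\Delta\le\Delta\Big(2-\frac\theta{8C_1}\Big)+C_\kappa n^{-1/(8d)}.
\]
This is impossible for large $n$. Since $\alpha$ was arbitrary,
\[
\lim_{n\to\infty}\limsup_{N\to\infty}\|\Gamma_n-\Gamma^F\|=0.
\]

\smallskip
\noindent\emph{Step 4: conclusion.}
Under the probability proportional to $e^{F(\tau^n)}\PP_\emptyset$, the
conditional law of $\gamma_i$, $1\le i\le k$, is the normalization of
$\Lambda_{n-i}(\tau^{i-1},\cdot)$. Under $\PP^F_\emptyset$ it is
$\Lambda^F(\tau^{i-1},\cdot)$. If $\gamma_0\in\cK$, then \eqref{kernels} applies
to each $\tau^{i-1}$. Together with Steps 2 and 3, this shows that the total
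variation distance $\epsilon_{n,N}$ between the two laws of $\tau^k$ satisfies
\[
\lim_{n\to\infty}\limsup_{N\to\infty}\epsilon_{n,N}=0.
\]
By lower semicontinuity, the laws of $\tau^k$ under the measures $\cD_n$ of
\eqref{Dn} form a Cauchy sequence in total variation. Their limits are
consistent in $k$ and define $\cD^{s,\sigma}$. Testing against a bounded
continuous function, and letting $N\to\infty$ and then $n\to\infty$, the last
display also shows that $\PP_\emptyset^F$ converges weakly to $\cD^{s,\sigma}$.
The law of the root is given by Theorem \ref{th:root}.
\end{proof}

\subsection{The absorbing case}
Let $K\subset\mathbb R^d$ contain a ball of $\Omega$. Replace the arborescences
by the spanning forests directed toward $K\cap V$, and record as before their
branches from independent uniform points. When $K$ is the complement of a domain
compactly contained in $\Omega$, these forests are the wired spanning trees of
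that domain. The coefficient $\sigma$ now plays no role, because the roots are
fixed.

\begin{theorem}
The laws of the branches of the forests with weight $R$ are tight. If they
converge to $\cD^K$ along a subsequence, then along the same subsequence the
laws for the weight $Re^F$ converge to a limit $\cD^{K,s}$. For every $k$, the
laws of $\tau^k$ under $\cD^{K,s}$ and under the probability proportional to
$e^{\int_{\tau^n}s}\,\cD^K$ are within $C_kn^{-1/(8d)}$ in total variation.
\end{theorem}

\begin{proof}
We have $H_1(K\cap V)\ge m(K\cap V)\ge\kappa$ for some $\kappa>0$ and all large
$N$. The law of the branches is $\PP_{K\cap V}$ conditioned on the root being
$o$, and by \eqref{gammaK} this event has probability at least $c$. So Lemma
\ref{lem:apriori} gives tightness and uniform integrability. Estimate
\eqref{kernels} now applies to every branch, including the first one. We
conclude as in Step 4 above.
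\end{proof}

\begin{thebibliography}{99}

\bibitem{A} D. Aldous, \emph{The random walk construction of uniform spanning
trees and uniform labelled trees}, SIAM J. Discrete Math. \textbf{3} (1990).

\bibitem{ACG} M. Aleandri, M. Colangeli, D. Gabrielli, \emph{A combinatorial
representation for the invariant measure of diffusion processes on metric
graphs}, arXiv:2002.00654.

\bibitem{AT} V. Anantharam, P. Tsoucas, \emph{A proof of the Markov chain tree
theorem}, Statist. Probab. Lett. \textbf{8} (1989).

\bibitem{ACHS} O. Angel, D. A. Croydon, S. Hernandez-Torres, D. Shiraishi,
\emph{Scaling limits of the three-dimensional uniform spanning tree and
associated random walk}, Ann. Probab. \textbf{49} (2021).

\bibitem{BH} N. Berestycki, L. Haunschmid-Sibitz, \emph{Near-critical dimers and
massive SLE}, arXiv:2203.15717.

\bibitem{B} A. Broder, \emph{Generating random spanning trees}, Proc. 30th FOCS
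(1989).

\bibitem{Bu} D. L. Burkholder, \emph{Distribution function inequalities for
martingales}, Ann. Probab. \textbf{1} (1973).

\bibitem{CLS} G. Cai, X. Li, D. Shiraishi, \emph{Characterization and scaling
limit of three-dimensional loop-erased random walk and random-walk
loop-catchers}, arXiv:2610.12047.

\bibitem{CW} D. Chelkak, Y. Wan, \emph{On the convergence of massive loop-erased
random walks to massive SLE(2) curves}, Electron. J. Probab. \textbf{26} (2021).

\bibitem{CS} T. Coulhon, L. Saloff-Coste, \emph{Vari\'et\'es riemanniennes
isom\'etriques \`a l'infini}, Rev. Mat. Iberoamericana \textbf{11} (1995).

\bibitem{D} T. Delmotte, \emph{Parabolic Harnack inequality and estimates of
Markov chains on graphs}, Rev. Mat. Iberoamericana \textbf{15} (1999).

\bibitem{DV} J. Droniou, J.-L. V\'azquez, \emph{Noncoercive convection-diffusion
elliptic problems with Neumann boundary conditions}, Calc. Var. Partial
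Differential Equations \textbf{34} (2009).

\bibitem{FW} M. I. Freidlin, A. D. Wentzell, \emph{Random perturbations of
dynamical systems}, 3rd ed., Springer, 2012.

\bibitem{FV} P. Friz, N. Victoir, \emph{Multidimensional stochastic processes as
rough paths}, Cambridge University Press, 2010.

\bibitem{KR} P. Koskela, S. Rohde, \emph{Hausdorff dimension and mean porosity},
Math. Ann. \textbf{309} (1997).

\bibitem{K} G. Kozma, \emph{The scaling limit of loop-erased random walk in
three dimensions}, Acta Math. \textbf{199} (2007).

\bibitem{L} G. F. Lawler, \emph{Loop-erased random walk}, in Perplexing problems
in probability, Birkh\"auser, 1999.

\bibitem{LSW} G. F. Lawler, O. Schramm, W. Werner, \emph{Conformal invariance of
planar loop-erased random walks and uniform spanning trees}, Ann. Probab.
\textbf{32} (2004).

\bibitem{LS} X. Li, D. Shiraishi, \emph{The H\"older continuity of the scaling
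limit of three-dimensional loop-erased random walk}, Electron. J. Probab.
\textbf{27} (2022).

\bibitem{LPS} R. Lyons, Y. Peres, O. Schramm, \emph{Markov chain intersections
and the loop-erased walk}, Ann. Inst. H. Poincar\'e Probab. Statist.
\textbf{39} (2003).

\bibitem{MS} N. Makarov, S. Smirnov, \emph{Off-critical lattice models and
massive SLEs}, XVIth International Congress on Mathematical Physics, World
Scientific, 2010.

\bibitem{M} P. Marchal, \emph{Loop-erased random walks, spanning trees and
Hamiltonian cycles}, Electron. Commun. Probab. \textbf{5} (2000).

\bibitem{MW} T. S. Motzkin, W. Wasow, \emph{On the approximation of linear
elliptic differential equations by difference equations with positive
coefficients}, J. Math. Physics \textbf{31} (1953).

\bibitem{PR} Y. Peres, D. Revelle, \emph{Scaling limits of the uniform spanning
tree and loop-erased random walk on finite graphs}, arXiv:math/0410430.

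\bibitem{PT} J. Pitman, W. Tang, \emph{Tree formulas, mean first passage times
and Kemeny's constant of a Markov chain}, Bernoulli \textbf{24} (2018).

\bibitem{R} L. Rey, \emph{The Doob transform and the tree behind the forest,
with application to near-critical dimers}, arXiv:2401.13599.

\bibitem{S} O. Schramm, \emph{Scaling limits of loop-erased random walks and
uniform spanning trees}, Israel J. Math. \textbf{118} (2000).

\bibitem{Sw} J. Schweinsberg, \emph{The loop-erased random walk and the uniform
spanning tree on the four-dimensional discrete torus}, Probab. Theory Related
Fields \textbf{144} (2009).

\bibitem{We} B. M. Werness, \emph{Regularity of Schramm--Loewner evolutions,
annular crossings, and rough path theory}, Electron. J. Probab. \textbf{17}
(2012).

\bibitem{W} D. B. Wilson, \emph{Generating random spanning trees more quickly
than the cover time}, Proc. 28th STOC (1996).

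\end{thebibliography}

\end{document}
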